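\documentclass[leqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}\newcommand{\Half}{\mathbb H}\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\tX}{\widetilde X}\newcommand{\tY}{\widetilde Y}
\newcommand{\bpa}{\overline\partial}\newcommand{\w}{\wedge}
\DeclareMathOperator{\Ad}{Ad}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\begin{document}
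\title[LCK manifolds of meta-abelian homotopy type]{Locally conformally K\"ahler manifolds with the homotopy type of a meta-abelian solvmanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a lattice in $G=\R^m\ltimes_\phi\R^d$, with $\phi$ diagonalizable over $\C$, whose finite-index subgroups have trivial center. We show that every compact locally conformally K\"ahler manifold homotopy equivalent to $\Gamma\backslash G$ is finitely covered by an Oeljeklaus-Toma manifold of type $(s,1)$. Neither the complex structure nor the metric is assumed to be invariant, $m$ is arbitrary, and the lattice need not be of simple type. In particular, no Oeljeklaus-Toma manifold of type $(s,t)$ with $t\ge2$ has the homotopy type of a compact locally conformally K\"ahler manifold.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

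\subsection{Overview}
Oeljeklaus and Toma \cite{OT05} attached compact complex manifolds (OT manifolds) to number fields. When the field has exactly one complex place, these manifolds carry locally conformally K\"ahler (LCK) metrics. Kanda \cite{Kan25} proved a converse: in a class of meta-abelian Lie groups, a lattice and a left-invariant non-Vaisman LCK structure can coexist only if the group comes from such a field. We show that invariance is not the reason for this. For a large class of meta-abelian solvmanifolds, the existence of any LCK manifold in the homotopy type forces both the number field and the OT complex structure.

\subsection{Background}

\subsubsection{LCK metrics and OT manifolds}
A Hermitian form $\omega$ is LCK if $d\omega=\theta\w\omega$ with $\theta$ closed, and Vaisman if moreover $\theta$ is parallel. Let $K$ be a number field with $s\ge1$ real and $t\ge1$ complex places. Let $U$ be a rank $s$ group of totally positive units whose logarithms at the real places form a lattice in $\R^s$. The OT manifold of type $(s,t)$ is
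\[
X(K,U)=(\Half^s\times\C^t)/(U\ltimes\mathcal O_K),
\]
where the group acts affinely through the embeddings of $K$. It is a solvmanifold \cite{Kas13}. With this complex structure it admits an LCK metric exactly when $t=1$ \cite{OT05,Vul14,Dub14,DV23}.

\subsubsection{Invariant structures on solvmanifolds}
Andrada and Origlia \cite{AO18} treated the groups $\R\ltimes\R^d$. Kanda \cite{Kan25} introduced the OT-like groups of type $(s,t)$. These are the unimodular groups $\R^s\ltimes(\R^s\oplus\C^t)$ with a diagonal action which is $\mathrm{diag}(e^{x_1},\dots,e^{x_s})$ on $\R^s$. He showed that such a group comes from an OT manifold if it has a lattice of simple type, meaning that the lattice acts $\Q$-irreducibly on its intersection with the nilradical. He also showed that a group $\R^m\ltimes\R^d$ with a lattice and a left-invariant non-Vaisman LCK structure comes from an OT manifold of type $(m,1)$, provided that $m\le2$ or that $\R^d+J\R^d$ is the whole Lie algebra.

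\subsubsection{Non-invariant structures}
Compact aspherical K\"ahler manifolds with virtually solvable fundamental group are finite quotients of tori \cite{BC06}. The Vaisman analogue, in which the group is virtually a product of $\Z$ and a Heisenberg lattice, is due to Bazzoni \cite{Baz17} and Gomes \cite{Gom25}. Complex surfaces diffeomorphic to solvmanifolds were classified by Hasegawa \cite{Has05}. These results do not apply to general LCK metrics in higher dimension.

\subsection{Results}
\begin{definition}
A group $\Gamma$ is \emph{of diagonal type} if there is an exact sequence
\[
1\to M\to\Gamma\to U\to1,\qquad M\simeq\Z^d,\quad U\simeq\Z^m,\quad d,m\ge1,
\]
in which $U$ acts faithfully on $M$, the action is diagonalizable over $\C$, and none of its eigencharacters $\sigma_1,\dots,\sigma_d\colon U\to\C^\times$ has finite order.
\end{definition}

\begin{theorem}\label{Thm:Main}
Let $X$ be a compact aspherical complex manifold whose fundamental group is of diagonal type. If $X$ admits an LCK metric, then $d=m+2$, and a finite unramified covering of $X$ is biholomorphic to an OT manifold of type $(m,1)$.
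\end{theorem}

\begin{corollary}\label{Cor:solv}
Let $\Gamma$ be a lattice in $G=\R^m\ltimes_\phi\R^d$, where $\phi$ is diagonalizable over $\C$. Assume that every finite-index subgroup of $\Gamma$ has trivial center. Then every compact LCK manifold homotopy equivalent to $\Gamma\backslash G$ is finitely covered by an OT manifold of type $(s,1)$.
\end{corollary}

Indeed, the nilradical of $G$ is abelian, and by Mostow's theorem it meets $\Gamma$ in a lattice $M$ with free abelian quotient $U$. An eigencharacter of finite order would give a central element in a finite-index subgroup. So there is none, and the extension virtually splits (Section \ref{sec:prelim}). An element of $U$ acting trivially would then give such a central element as well.

The hypothesis on the center replaces the non-Vaisman hypothesis of \cite{Kan25}. Lattices of simple type in OT-like groups are of diagonal type, and so are the fundamental groups of all OT manifolds and of their products. Hence we obtain the following.

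\begin{corollary}
The following manifolds are not homotopy equivalent to any compact LCK manifold:
\begin{enumerate}
\item OT manifolds of type $(s,t)$ with $t\ge2$, of simple type or not;
\item products of two or more OT manifolds;
\item mapping tori of diagonalizable matrices in $\mathrm{SL}(d,\Z)$, $d\neq3$, with no root of unity as an eigenvalue.
\end{enumerate}
\end{corollary}

We do not treat all solvmanifolds. Non-diagonalizable actions, lattices with center and non-abelian nilradicals are left out. The Kodaira surfaces and the Inoue surfaces $S^\pm$ show that the conclusion has to change in that generality.

\subsection{Strategy of the proof}
At the outset $X$ has no known holomorphic object. For one choice of weights, the Bochner--Kodaira identity of the K\"ahler covering can be integrated over $X$. Together with the index theorem, this produces holomorphic forms with coefficients in unitary representations of $\Gamma$. The almost flat bundles used here are those of Gromov--Lawson \cite{GL80}, and the passage to an infinite-dimensional flat limit follows \cite{HS06}. The passage from semipositivity to holomorphic forms, and then to sections of a line bundle, is modelled on \cite{DPS01}.

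Such a section maps the universal covering to a K\"ahler manifold $Z$ on which $\Gamma$ acts by isometries. As in Molino's theory of Riemannian foliations, we take the closure of $\Gamma$ and obtain Killing fields on $Z$. An identity of Duistermaat--Heckman type restricts their moment map and yields a holomorphic map $w$ to $\Half^r$.

A version of Griffiths' curvature inequality for the fibres of $w$ then shows that all remaining eigencharacters have the same modulus. At this point the arithmetic arguments of \cite{Kan25,DV23} apply. Finally we identify the complex structure. For surfaces, the step from a positive automorphic pluriharmonic function to an Inoue surface is a theorem of Brunella \cite{Bru13}.

\subsection{Organization of this paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:sections} constructs the sections, Section \ref{sec:transverse} studies $Z$, and Section \ref{sec:map} constructs $w$. Theorem \ref{Thm:Main} is proved in Section \ref{sec:OT}. The appendix constructs a plurisubharmonic (psh) function needed in Section \ref{sec:sections}.

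\section{Preliminaries}\label{sec:prelim}

From now on $X$ is an LCK manifold as in Theorem \ref{Thm:Main}, $n=\dim X$ and $\Gamma=\pi_1(X)$. A tilde denotes pull-back to the universal covering $\tX$. We write $dd^c=i\partial\bpa$, and $u$ denotes the image of $\gamma\in\Gamma$ in $U$.

\subsection{The group}
Some $u_0\in U$ does not have the eigenvalue $1$. Since $U$ is abelian,
\begin{equation}\label{eq:van}
H^*(U,W)=0\quad\text{whenever $u_0-1$ is invertible on the $U$-module $W$.}
\end{equation}
This applies to $M\otimes\Q$. So after passing to a finite covering we may assume that $\Gamma=U\ltimes M$, and that the values of the $\sigma_j$ generate a torsion-free group. Then real eigencharacters are positive.

We use the following elementary facts.
\begin{itemize}
\item A $U$-invariant character of a submodule of $M$ has finite order.
\item An abelian normal subgroup of $\Gamma$ lies in $M$, because its elements satisfy $(u-1)^2=0$.
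\item Subgroups of $\Gamma$ are finitely generated. Hence there are countably many, and they satisfy the ascending chain condition.
\end{itemize}

The group $\Gamma$ acts freely, properly and cocompactly on $(U\otimes\R)\times(M\otimes\R)=\R^m\times\R^d$. As $X$ is aspherical, $2n=m+d$, so $n\ge2$. Every smooth equivariant map $\tX\to\R^m\times\R^d$ is proper of degree $\pm1$.

\subsection{The K\"ahler covering}
Let $\rho\colon\Gamma\to\R$ be a homomorphism. A form $\varphi$ on $\tX$ has \emph{weight} $\rho$ if $\gamma^*\varphi=e^{\rho(\gamma)}\varphi$. A function $\psi$ has \emph{period} $\rho$ if $\gamma^*\psi=\psi+\rho(\gamma)$. The LCK form lifts to $e^{-f}\Omega$, where $\Omega$ is a K\"ahler form of some weight $\chi$ and $f$ has period $\chi$. We have $\chi\neq0$, since $X$ is not K\"ahler by \cite{BC06}.

\begin{lemma}\label{Lem:Morse}
Let $X'\to X$ be a smooth modification, and let $\eta\ge0$ be the curvature form of a Hermitian line bundle on $X'$. Then $\eta^n=0$ and $\int c_1(K_{X'})\w\eta^{n-1}\le0$.
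\end{lemma}
\begin{proof}
First, $X$ is not Moishezon, by Vaisman's argument. Otherwise a projective modification would carry a pluriharmonic $\psi$ of period $\chi$. Stokes' theorem for $e^{-(n-1)\psi}d^c\psi\w\Omega^{n-1}$ would then give $d\psi=0$.

By \cite{Dem85}, a compact manifold is Moishezon if it has a curvature form $\Theta$ such that $\Theta^n$ has positive integral over the set where $\Theta$ has at most one negative eigenvalue. Hence $\eta^n=0$. Now let $\Theta$ represent $c_1(K_{X'})$. As $q\to\infty$, the forms $q^{1-n}(\Theta+q\eta)^n$ converge uniformly to $n\Theta\w\eta^{n-1}$. At a point where $\eta^{n-1}\neq0$, the form $\Theta+q\eta$ eventually has at most one negative eigenvalue. So the same criterion gives the inequality.
\end{proof}

\subsection{Unitary sections}
\begin{definition}
Let $E$ be a holomorphic vector bundle on $X$. A \emph{unitary section} of $E$ of weight $\rho$ is a nonzero holomorphic section $\alpha$ of $E\otimes\cH$ over $\tX$ with $\gamma^*\alpha=e^{\rho(\gamma)}\pi(\gamma)\alpha$. Here $\pi$ is a unitary representation of $\Gamma$ on a Hilbert space $\cH$. We always shrink $\cH$ to the closed span of the values of $\alpha$.
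\end{definition}

Suppose that $E$ is a line bundle. The coefficients of $\alpha$ generate a coherent ideal on $X$. On a modification $X'$ making this ideal invertible, $\alpha$ defines a holomorphic map $[\alpha]\colon\tX'\to\PP(\cH)$. We say that $X'$ \emph{resolves} $\alpha$. The generic rank of $[\alpha]$ is the \emph{rank} of $\alpha$. It is less than $n$, by Lemma \ref{Lem:Morse} applied to the Fubini--Study form.

Below, $L^p$ norms of sections of weight $\rho$ are taken over $X$, after division by a fixed positive function of that weight.

\begin{lemma}\label{Lem:limit}
Let $\alpha_\nu$ be smooth sections of $E\otimes\cH_\nu$ with $\gamma^*\alpha_\nu=e^{\rho(\gamma)}\pi_\nu(\gamma)\alpha_\nu$. If $\|\alpha_\nu\|_2\to1$ and $\|\bpa\alpha_\nu\|_2\to0$, then $E$ has a unitary section of weight $\rho$. If moreover the distance in operator norm from $\pi_\nu(\gamma)$ to the scalars tends to $0$, then $\gamma$ acts on this section by a scalar.
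\end{lemma}
\begin{proof}
On a coordinate ball, solve the $\bpa$-equation coefficientwise with $L^2$ estimates. This gives holomorphic $\alpha'_\nu$ with $\alpha_\nu-\alpha_\nu'\to0$ in $L^2$. By the Cauchy estimates, $(\alpha_\nu')_\nu$ is holomorphic with values in an ultraproduct of the $\cH_\nu$. It does not depend on the choices, so these local sections glue to a nonzero equivariant section.
\end{proof}

\section{Construction of unitary sections}\label{sec:sections}

The following is proved in the appendix.

\begin{proposition}\label{Prop:psh}
There is a psh function $\psi\not\equiv-\infty$ on $\tX$ with period $\chi$.
\end{proposition}

\begin{proposition}\label{Prop:index}
{\rm(i)} For every small $c>0$ there is $j$ such that $\Lambda^{n-j}T^*X$ has a unitary section of weight $(1+c-j)\chi/2$.

{\rm(ii)} Suppose that the Todd genus of $X$ vanishes, and that there is a smooth psh function $\psi$ of period $\chi$ with $dd^c\psi$ of rank $n-1$ everywhere. Then $K_X$ has a unitary section.
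\end{proposition}
\begin{proof}
Let $\psi$ be any smooth function of period $\chi$. On $\tX$ we use the metric $\Omega$ and the fibre metric $e^{-c\psi}$, and we put $D=\bpa+\bpa^*$. Consider sums $\varphi=\sum_j\varphi_j$, where $\varphi_j$ is an $(n,j)$-form of weight $(1+c+j)\chi/2$. Write $\varphi_j=\beta_j\w\Omega^j$, so that $\beta_j$ is an $(n-j,0)$-form of weight $(1+c-j)\chi/2$.

The operator $\bpa$ preserves weights and $\bpa^*$ lowers them by $\chi$. Hence the densities $e^{-f}|\varphi|^2\Omega^n$ and $|D\varphi|^2\Omega^n$ are $\Gamma$-invariant. We can therefore integrate the Bochner--Kodaira--Nakano identity by parts on $X$, or on a finite covering:
\begin{equation}\label{eq:BK}
\int|D\varphi|^2=\sum_j\int\Big(a_j|\bpa\beta_j|^2+c\,\langle[dd^c\psi,\Lambda_\Omega]\varphi_j,\varphi_j\rangle\Big).
\end{equation}
Here the $a_j$ are positive constants. The eigenvalues of the curvature operator on $(n,j)$-forms are the sums of $j$ eigenvalues of $dd^c\psi$.

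We claim that for every $\varepsilon>0$ some finite covering of $X$ carries a nonzero $\C^N$-valued $\varphi$ with
\begin{equation}\label{eq:small}
|D\varphi|^2\le\varepsilon e^{-f}|\varphi|^2 .
\end{equation}
Compose an equivariant map $\tX\to\R^m\times\R^d$ with $(\tau,x)\mapsto(\tau/L,x/L')$, and then with a fixed map $\R^{2n}\to S^{2n}$ of degree $\pm1$ which is constant near infinity. For $L'\gg L\gg1$ the composite has arbitrarily small derivative in the LCK metric. Since $\Gamma$ is residually finite, its support embeds in a finite covering $X_1$. Pulling back the Bott projection gives a projection-valued function $p$ on $X_1$ with $|dp|$ small. The Chern character of its image is the rank plus or minus the class of a point, and both signs occur.

After each component is multiplied by a suitable power of $e^f$, the operator $D$ descends to $X_1$ and has the symbol of the Dolbeault operator of $K_{X_1}$. By the index theorem, $pDp$ has index $\operatorname{rank}(p)\sum_q(-1)^qh^q(K_{X_1})\pm1$ from even to odd $j$. It has the opposite index from odd to even $j$. So for one choice of sign there is $\varphi=p\varphi\neq0$ with $pD\varphi=0$. Then $D\varphi=[D,p]\varphi$, which gives \eqref{eq:small}. If the Todd genus vanishes, we can take $\varphi$ with only even components. By induction of representations, we regard $\beta=(\beta_j)$ as a $\Gamma$-equivariant section with unitary coefficients.

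(ii) Take $c=1$, $\|\beta\|_2=1$ and only even components. For $j\ge2$ the curvature operator is bounded below by a positive multiple of $e^{-f}$. As $\varepsilon\to0$, \eqref{eq:BK} gives $\|\beta_j\|_2\to0$ for $j\ge2$ and $\|\bpa\beta_0\|_2\to0$. Apply Lemma \ref{Lem:limit}.

(i) Take $\psi=f+v$ from Proposition \ref{Prop:psh}. By Demailly's regularization theorem \cite{Dem94} there are smooth $v_\nu\downarrow v$ with $dd^c(f+v_\nu)\ge-\lambda_\nu e^{-f}\Omega$. The functions $\lambda_\nu\ge0$ are uniformly bounded and tend to $0$ wherever the Lelong number of $v$ vanishes, hence almost everywhere. We may assume $v_\nu\le0$. By Skoda's integrability theorem, $e^{-cv}\in L^n$ for small $c$.

Apply the claim with $f+v_\nu$ and $\varepsilon=1/\nu$, and normalize by $\|\beta\|_2^2+\|\bpa\beta\|^2_2=1$. The elliptic estimate and the Sobolev inequality bound $|\beta|$ in $L^{2n/(n-1)}$, independently of the coefficient space. By \eqref{eq:BK} and H\"older's inequality,
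\[
\|\bpa\beta\|_2^2\le C\int_X(\nu^{-1}+\lambda_\nu)|\beta|^2e^{-cv}\le C'\,\|(\nu^{-1}+\lambda_\nu)e^{-cv}\|_n\longrightarrow0 .
\]
Apply Lemma \ref{Lem:limit} to a component whose norm does not tend to $0$.
\end{proof}

\begin{corollary}\label{Cor:line}
Some line bundle on $X$ has unitary sections of weight $c\chi$ for uncountably many $c\in\R$.
\end{corollary}
\begin{proof}
Some vector bundle $E$ has such sections $\beta_c$. All their coefficients together generate a coherent subsheaf of $E$, say of rank $l$. The saturation of its determinant in $\Lambda^lE$ is a line bundle. Choose $c_1,\dots,c_l$, not necessarily distinct, such that $\beta_{c_1}\w\dots\w\beta_{c_l}\neq0$, with coefficients in the tensor product of the Hilbert spaces. For each $c$, one of the factors can be replaced by $\beta_c$ so that the product stays nonzero. The same factor works for uncountably many $c$.
\end{proof}

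\section{The transverse geometry of unitary sections}\label{sec:transverse}

\subsection{Reductions}
A \emph{reduction} consists of the following data:
\begin{itemize}
\item a smooth modification $X'\to X$ and a dense Zariski open set $X^\circ\subset X'$;
\item a connected K\"ahler manifold $(Z,\eta)$ of dimension $k$, not necessarily complete, on which $\Gamma$ acts by holomorphic isometries;
\item an equivariant holomorphic submersion $\Phi\colon\tX^\circ\to Z$ such that $\Phi^*\eta$, also written $\eta$, extends smoothly to $X'$.
\end{itemize}
Put $t=n-k$. Let $R$ be the closure of $\Gamma$ in the isometry group of $Z$. It is a Lie group acting properly. Let $\fa$ be the Lie algebra of the closure $\overline M$ of $M$. As $R/\overline M$ is abelian,
\[
\delta(g):=\log|\det\Ad(g)|=\log\big|\det\Ad(g)|_\fa\big|\qquad(g\in R).
\]

The map $\Phi$ is Lipschitz, so it extends to a map from $\tX'$ to the metric completion of $Z$. Let $\tY\supset\tX^\circ$ be the preimage of $Z$. It is open, $\Phi$ is holomorphic on it, and it covers an open set $Y\subset X'$. If $C\subset Z$ is compact, then $RC$ is closed in $Z$ and has positive distance from the boundary. Hence $\Phi^{-1}(RC)/\Gamma$ is compact.

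\begin{lemma}\label{Lem:modular}
Let $\ell\colon R\to\R$ be a continuous homomorphism, and let $\Theta$ be a smooth $2t$-form of weight $\ell$ on $\tY$. Assume that $\eta^k\w\Theta\ge0$ is not identically zero, and that $\Phi^*\lambda\w d\Theta=0$ for all $(2k-1)$-forms $\lambda$ on $Z$. Then $\ell=-\delta$ and $Z=R\,\Phi(\tY)$.
\end{lemma}
\begin{proof}
For a compactly supported form $\varphi$ on $Z$ put $P\varphi=\int_Re^{\ell(g)}g^*\varphi\,dg$, using a right Haar measure. This form has weight $-\ell$. For $\varphi$ of top degree, $\int_Y\Phi^*P\varphi\w\Theta$ is thus defined. By Stokes' theorem it vanishes on differentials of compactly supported forms. Since $Z$ is connected, there is $C_0>0$ with
\begin{equation}\label{eq:unfold}
\int_Y\Phi^*P\varphi\w\Theta=C_0\int_Z\varphi .
\end{equation}
The right side is unchanged when $\varphi$ is replaced by $g^*\varphi$, whereas $P(g^*\varphi)=e^{-\ell(g)-\delta(g)}P\varphi$. So $\ell=-\delta$. The set $R\,\Phi(\tY)$ is dense by \eqref{eq:unfold}, and closed by the compactness noted above.
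\end{proof}

In particular, if $\chi$ extends continuously to $R$, we can take $\Theta=\Omega^t$ and obtain $t\chi=-\delta$.

\subsection{Spectral measures}
Let $\alpha$ be a unitary section of a line bundle, of rank $k$, and let $X'$ resolve it. The germs of $k$-dimensional complex submanifolds of $\PP(\cH)$ form a manifold, which is Hausdorff by the identity theorem. Let $Z(\alpha)$ be the connected component containing the germs of the image of $[\alpha]$ at the points of rank $k$. It has a tautological immersion $\jmath\colon Z(\alpha)\to\PP(\cH)$. With the induced metric it is a reduction, whose group we denote by $R(\alpha)$.

\begin{lemma}\label{Lem:spectral}
{\rm(i)} The $U$-module $\fa$ is diagonalizable over $\C$, with eigencharacters among the $\sigma_j$.

{\rm(ii)} There is a continuous unitary representation $v\mapsto e^{iA(v)}$ of $\fa$ on $\cH$ with
\[
\jmath(\exp(v)z)=e^{iA(v)}\jmath(z),\qquad \pi(\gamma)A(v)\pi(\gamma)^{-1}=A(uv).
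\]

{\rm(iii)} Locally on $Z(\alpha)$, the first formula holds for small $v\in\fa\otimes\C$ and the complexified flow. If $e$ is a local holomorphic lift of $[\alpha]$ near any point of $\tX'$, then $e^{iA(v)}e(x)$ is holomorphic in $(x,v)$ for small $v$.
\end{lemma}
\begin{proof}
(i) By density, the subring $\Z[U]\subset\mathrm{End}(M)$ acts on $\overline M$. So $\fa$ is a module over the semisimple algebra $\Z[U]\otimes\R$.

(ii) Suppose $\gamma_\nu\to g$ in $R$. Multiply the $\pi(\gamma_\nu)$ by phases so that they converge on one line $\jmath(z_0)$. They then converge on every line $\jmath(z)$ not orthogonal to it, hence strongly. So $g$ is induced by a unitary operator, which is unique up to a scalar and depends continuously on $g$. The operators arising from $\overline M$ commute. Therefore the projective representation of the vector group $\fa$ lifts to a linear one. The second formula then holds up to a cocycle of $U$ with values in $\fa^*$, and we remove it by \eqref{eq:van}.

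(iii) Let $e(v,z)$ be a holomorphic lift of $\jmath(\exp(v)z)$, and let $\Pi$ be the spectral projection of $A$ onto a large ball. The holomorphic vectors $\Pi e(v,z)$ and $e^{iA(v)}\Pi e(0,z)$ are proportional for real $v$, hence for complex $v$. The factor is nonzero near $v=0$ and does not depend on the ball. This proves the first assertion, and the second on $\tX^\circ$. For the other points, apply the maximum principle to $e^{iA(v)}\Pi e(x)$ on small discs whose boundaries lie in a compact subset of $\tX^\circ$.
\end{proof}

Let $\Sigma\subset\fa^*$ be the joint spectrum of $A$. It is $R$-invariant and lies in no affine hyperplane. Let $\mu_z$ and $\mu_x$ be the spectral probability measures of the lines $\jmath(z)$ and $[\alpha](x)$. We have $\mu_{gz}=g_*\mu_z$ for the coadjoint action, and almost all of these measures have support $\Sigma$. By (iii), the $\mu_x$ have exponential moments, locally uniformly on $\tX'$.

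The mean $h=\int\xi\,d\mu(\xi)$ is real analytic on $Z(\alpha)$ and on $\tX'$. Up to a constant factor it is the Fubini--Study moment map of $\fa$. It is $\fa$-invariant, so the orbits of $\fa$ are isotropic.

Fix a Gauduchon form $\omega_G$ on $X$. For $\rho\colon\Gamma\to\R$ put $\deg\rho=\int_Xdd^c\varrho\w\omega_G^{n-1}$, where $\varrho$ is any smooth function of period $\rho$.

\begin{lemma}\label{Lem:degree}
If $\sigma$ is an eigencharacter of $\fa$ and $\rho=\log|\sigma|\neq0$, then $\deg\rho<0$. Consequently $\exp$ is injective on $\fa$, and $\fa$ acts freely on $Z(\alpha)$.
\end{lemma}
\begin{proof}
Let $v\in\fa\otimes\C$ be an eigenvector. Let $\alpha'$ be the spectral part of $\alpha$ on $\{\xi(v)\neq0\}$, which is again a unitary section. Resolve it, and let $\mu'_x$ and $\eta'$ be its measures and its Fubini--Study form. For $p\ge1$, the function $\Lambda_p=\log\int|\xi(v)|^p\,d\mu'_x$ has period $-p\rho$. By the exponential moments, $\Lambda_p\le p\log p+Cp$ on compact sets.

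Adding a local potential of $\eta'$ to $\Lambda_{\Re p}(x)$ gives a psh function of $(x,p)$. With dots for derivatives in $p$, this yields
\[
d\dot\Lambda_p\w d^c\dot\Lambda_p\le C\,\ddot\Lambda_p\,(\eta'+dd^c\Lambda_p).
\]
The form $d\dot\Lambda_p$ represents the class $-\rho\neq0$, so its $L^1$ norm on $X$ is bounded below. Taking traces and using the Cauchy--Schwarz inequality, we get
\[
0<c\le(C-p\deg\rho)\int_X\ddot\Lambda_p\,\omega_G^n .
\]
If $\deg\rho\ge0$, then $\int_X(\Lambda_p+p\varrho)\omega_G^n$ grows at least quadratically in $p$. This contradicts the upper bound.

The kernel of $\exp$ is a $U$-invariant lattice in a subspace of $\fa$. The $\rho$'s of this subspace add up to $0$, so they all vanish. By Kronecker's theorem its eigencharacters have finite order. Hence the kernel is trivial, and the vector group $\fa$ acts properly and so freely.
\end{proof}

\subsection{The Lee class}
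\begin{proposition}\label{Prop:cont}
There is a unitary section $\alpha$ of a line bundle such that $\chi$ extends continuously to $R(\alpha)$.
\end{proposition}
\begin{proof}
\emph{Step 1: choice of sections.}
Consider the subgroups $\Gamma_0\subset\Gamma$ for which some line bundle has, for uncountably many $c$, a unitary section $\alpha_c$ of weight $c\chi$ on which $\Gamma_0$ acts by scalars. The trivial group is one, by Corollary \ref{Cor:line}. Choose $\Gamma_0$ maximal.

Among the unitary sections of line bundles on which $\Gamma_0$ acts by scalars, let $\alpha_*$ have maximal rank $k$. After a flat twist it has weight $0$. Tensoring with a linear system, we may assume that the algebraic reduction $X\dashrightarrow V$ is a factor of $[\alpha_*]$. Let $X'$ resolve $\alpha_*$. By maximality of $k$, each $[\alpha_c]$ is locally constant along the general fibres of $[\alpha_*]$.

By the theorem of Fischer and Forster \cite{FF79}, only finitely many prime divisors of $X'$ map onto $V$. So there are $c_1\neq c_2$ such that the zero divisors of $\alpha_{c_1}$ and $\alpha_{c_2}$ on $X'$ agree outside the preimage of a proper subvariety $V_1\subset V$. The function
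\[
\psi=(c_1-c_2)^{-1}\log\big(|\alpha_{c_1}|/|\alpha_{c_2}|\big)
\]
has period $\chi$.

For each $c$ put $\hat\alpha_c=\alpha_*\otimes\alpha_{c_1}\otimes\alpha_{c_2}\otimes\alpha_c$. Let $X^\circ\subset X'$ be the set of points not over $V_1$ at which $\hat\alpha_c\neq0$ and $[\alpha_*]$ has rank $k$. Let $Z$ be the image of $\tX^\circ$ in $Z(\hat\alpha_c)$, with the metric $\eta$ induced by the factor $\alpha_*$ alone. This is a reduction on $X'$ with group $R=R(\hat\alpha_c)$.

On $\tY$, the maps $[\alpha_{c_1}]$, $[\alpha_{c_2}]$ and the map to $V$ factor holomorphically through $Z$. Hence the zero ideals of $\alpha_{c_1}$ and $\alpha_{c_2}$ are invertible and equal there. So $\psi$ is real analytic on $\tY$, and $dd^c\psi$ is pulled back from $Z$.

\emph{Step 2: the case $d\psi\w\eta^k=0$.}
Here $\psi$ is locally a function on $Z$. Let $Z^+$ be the space of germs of the image of $([\hat\alpha_c],\psi)$ on $\tX^\circ$. It is a reduction, locally isomorphic to $Z$, on which $\psi$ is a function. So $\chi$ extends continuously to its group, and Lemma \ref{Lem:modular} gives $t\chi=-\log\det\Ad|_{\fa^+}$. The Lie algebra $\fa^+$ embeds in $\fa$ as an invariant subspace. Since $t\ge1$, it follows that $\chi$ extends continuously to $R(\hat\alpha_c)$, as required.

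If $t\ge2$, we are in this case. Indeed, let $\kappa\ge0$ be an $R$-invariant function on $Z$ with compact support modulo $R$. Stokes' theorem for $\kappa\, e^{-(t-1)\psi}d^c\psi\w\Omega^{t-1}\w\eta^k$ gives
\[
\int_Y\kappa\, e^{-(t-1)\psi}d\psi\w d^c\psi\w\Omega^{t-1}\w\eta^k=0 .
\]

\emph{Step 3: the remaining case does not occur.}
Suppose $t=1$ and $d\psi\w\eta^k\not\equiv0$. This condition does not depend on $c$. Lemma \ref{Lem:modular} with $\Theta=d\psi\w d^c\psi$ gives $\delta=0$. By Lemma \ref{Lem:degree}, all eigencharacters of $\fa$ are unitary.

First suppose that $R$ is discrete. Then $Y\to Z/R$ is proper, and outside a proper analytic subset of the base it is a bundle of compact curves. For a component $F$ of a general fibre, the image of $\pi_1(F)$ is normal in $\Gamma$. Since $\psi$ is harmonic and nonconstant on the lifts of $F$, the character $\chi$ does not vanish on this image. So the image does not lie in $M$ and is not abelian. Thus $F$ has genus at least $2$, and $\int c_1(K_{X'})\w\eta^{n-1}>0$. This contradicts Lemma \ref{Lem:Morse}.

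So $R$ is not discrete, for any $c$. We construct $q\ge1$, an element $\gamma\in\Gamma$ acting nontrivially on $Z$, and a unitary section with the same line bundle and weight as $\hat\alpha_c^{\otimes q}$ on which $\Gamma_0$ and $\gamma$ act by scalars.

If $\fa\neq0$, the closure of $U$ in $\mathrm{GL}(\fa^*)$ is compact. It contains an element of finite order $q$ without the eigenvalue $1$. Summing over an orbit of this element shows that $0$ is in the spectrum of $\hat\alpha_c^{\otimes q}$. Apply Lemma \ref{Lem:limit} to the normalized spectral parts of $\hat\alpha_c^{\otimes q}$ on invariant balls shrinking to $0$. For $\gamma$ we can take any element of $M$ whose image is a nonzero element of $\fa$.

If $\fa=0$, then $\overline M$ is discrete, so the identity component $R^0$ is central in $R$. Let $\gamma_1\in\Gamma$ map into $R^0$. Its commutators with $\Gamma$ lie in the submodule of $M$ which acts on $\cH$ by scalars. These scalars form a $U$-invariant character, of some finite order $N$. So $\pi(\gamma_1^N)$ commutes with $\pi(\Gamma)$. Choose $\gamma_1$ such that $\gamma=\gamma_1^N$ is nontrivial in $R$. Take $q=1$, and apply Lemma \ref{Lem:limit} to spectral projections of $\pi(\gamma)$ shrinking to a point of its spectrum.

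In both cases $\gamma\notin\Gamma_0$, because $\Gamma_0$ acts trivially on $Z$. The same pair $(q,\gamma)$ occurs for uncountably many $c$. This contradicts the maximality of $\Gamma_0$.
\end{proof}

\section{Construction of a holomorphic map to $\Half^r$}\label{sec:map}

\begin{theorem}\label{Thm:w}
After renumbering, there are positive eigencharacters $\sigma_1,\dots,\sigma_r$, with $1\le r<n$, and a holomorphic map $w\colon\tX\to\Half^r$ of generic rank $r$ such that:
\begin{enumerate}
\item the $\rho_i=\log\sigma_i$ are linearly independent, and $(n-r)\chi=-\sum_{i\le r}\rho_i$;
\item $\gamma^*w_i=\sigma_i(u)w_i+b_i(\gamma)$ with $b_i(\gamma)\in\R$, and $b(M)$ is dense in $\R^r$.
\end{enumerate}
\end{theorem}

\subsection{Preparation}
Take $\alpha$ as in Proposition \ref{Prop:cont}. Call a real eigenvector $v\in\fa$ \emph{positive} if $A(v)\ge0$. Let $v_1,\dots,v_a$ be a maximal independent family of positive eigenvectors, and put $\fa_i=\R v_i$. Let $\fb=\fa_{a+1}\oplus\dots\oplus\fa_{a+b}$ be an invariant complement, decomposed into irreducible modules.

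Put $d_i=\dim\fa_i\in\{1,2\}$. Let $\xi_i\in\R$ or $\C$ be the corresponding coordinates on $\fa^*$, and $h_i$ the components of $h$. Write $e^{\rho_i}$ for the modulus of the eigenvalues on $\fa_i$. Then $|h_i|$ has weight $-\rho_i$.

Let $\alpha^{(i)}$ be the spectral part of $\alpha$ on $\{\xi_i\neq0\}$, and let $\mu^{(i)}$ be its spectral measures. We replace $\alpha$ by $\alpha\otimes\bigotimes_i\alpha^{(i)}$. The old and the new $Z(\alpha)$ have a common invariant open subset, so $k$, $R$ and $\fa$ do not change. There is still no positive eigenvector in $\fb$, since the old spectrum of a real eigenvector in $\fb$ is unbounded below, by invariance.

Put $Z=Z(\alpha)$ and $r=\dim\fa$. Lemma \ref{Lem:modular} gives
\[
t\chi=-\sum_id_i\rho_i,\qquad Z=R\,\Phi(\tY).
\]
In particular $r\ge1$. Choose $X'$ and $X^\circ$ so that $X'\setminus X^\circ$ is a normal crossing divisor containing the exceptional set. Fix a compact domain $\cK\subset\tX'$ whose interior maps onto $X'$.

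On all of $\tX'$ we now have $h_i>0$ for $i\le a$. Moreover,
\[
\varrho_i=-\tfrac12\log\int|\xi_i|^2\,d\mu^{(i)}
\]
is a real analytic function of period $\rho_i$ on $\tX'$ and on $Z$.

For $z\in Z$ and $y\in\fa$ put
\[
\Lambda_z(y)=\log\int e^{-2\xi(y)}d\mu_z,\qquad D_z=\{y:\Lambda_z(y)<\infty\}.
\]

\begin{lemma}\label{Lem:flow}
The set $\{(z,y):y\in D_z\}$ is open. For $y\in D_z$ the flow of $iy$ from $z$ exists up to time $1$. Its endpoint $z\oplus y\in Z$ has spectral measure $e^{-2\xi(y)-\Lambda_z(y)}\mu_z$.
\end{lemma}
\begin{proof}
Every point of $Z$ is $g\Phi(x)$ with $g\in R$ and $x\in\cK$. There is $c>0$ with $\mu_x^{(i)}(|\xi_i|>c)>c$ for all $x\in\cK$ and all $i$. Suppose that the measures $\mu^{(i)}$ are tight along some family of points of $Z$. Then the corresponding elements $g$ have bounded norm on $\fa^*$. So these points, and all points sufficiently near each of them, have uniformly bounded exponential moments of a fixed order.

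Applying $e^{-A(y')}$ to the germs, we see that the flow of $iy'$ from these points exists for all $y'$ in a fixed ball. It multiplies the spectral measure of each factor of $\alpha$ by $e^{-2\xi(y')}$, up to normalization. If $y\in D_z$, the measures obtained in this way along the segment $[0,y]$ are tight. So we reach $y$ and a neighbourhood of it in finitely many steps, from $z$ and from all nearby points.
\end{proof}

Suppose that $\mu_z$ has support $\Sigma$. Let $\fa'\subset\fa$ be a subspace, and let $\xi^0$ be an interior point of the convex hull of $\Sigma|_{\fa'}$. The function $\Lambda_z(y)+2\xi^0(y)$ is lower semicontinuous and tends to infinity at infinity in $\fa'$. It therefore has a minimum in the open set $D_z\cap\fa'$. At this minimum
\begin{equation}\label{eq:onto}
h(z\oplus y)|_{\fa'}=\xi^0 .
\end{equation}

Next, $R$ acts affinely on $\fa$, with linear part $\Ad$, in such a way that $\fa$ acts by translations. To see this, choose an equivariant retraction $\overline M\to\fa$, which exists by semisimplicity. Push out $R$ along it, and split the resulting extension of $R/\overline M$ by the centralizer of a lift of $u_0$. Since the actions on $Z$ and $\tX$ are proper, there are a smooth $R$-equivariant map $x_Z\colon Z\to\fa$ and a smooth $\Gamma$-equivariant map $x\colon\tX\to\fa$.

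\begin{lemma}\label{Lem:DH}
Let $\fa'$ be a sum of some of the $\fa_i$, of dimension $l$. Let $dx'$ and $dh'$ be the pull-backs of volume forms on $\fa'$ and $\fa'^*$ by $x$ and $h$.

Let $S$ be either $1$ (with $e=0$), or a closed positive $(1,1)$-current on $\tX'$ with no mass on analytic sets (with $e=1$). In the second case assume that over $X^\circ$ it is pulled back from a current on $Z$ which is annihilated by contraction with $\fa'$. Let $g$ be a Borel function on $Z$ whose pull-back is locally bounded on $\tX'$.

Assume that $g$ and $S$ transform under $R$ by positive characters, and that $gS$ has weight $-t\chi$. Then, for a constant $c\neq0$ independent of $g$ and $S$,
\[
\int_{X'}g\,S\w\eta^{k-e}\w\Omega^t=c\int_{X'}g\,S\w dx'\w dh'\w\eta^{k-e-l}\w\Omega^t .
\]
\end{lemma}
\begin{proof}
By approximation we may assume that $g$ is smooth with compact support modulo $R$. The current $gS\w\eta^{k-e}$ on $Z$ has top degree and is $\fa$-invariant. So its contraction with a basis of $\fa'$ is closed. By isotropy this contraction is $\Upsilon=c\,gS\w dh'\w\eta^{k-e-l}$, and $dx_Z'\w\Upsilon=gS\w\eta^{k-e}$.

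Both facts persist on $\tY$, because $S$ has no mass outside $\tX^\circ$. The maps $x_Z\circ\Phi$ and $x$ are equivariantly homotopic. So by Stokes' theorem we may replace $dx'_Z$ by $dx'$ in the integral.
\end{proof}

\subsection{The moment map}
\begin{lemma}\label{Lem:orthant}
We have $\fb=0$, and $\rho_1,\dots,\rho_r$ are linearly independent.
\end{lemma}
\begin{proof}
Suppose $b\ge1$. The cone $\{v\in\fb:A(v)\ge0\}$ is closed, convex and $U$-invariant, and it contains no line. If it were nonzero, it would contain a common eigenvector of the commuting maps in $U$. So it is zero, which means that $0$ is interior to the convex hull of $\Sigma|_\fb$. By \eqref{eq:onto}, $h|_\fb$ vanishes at some $z_0\in Z$.

For $i>a$, the function $q_i=\log|h_i|+\varrho_i$ descends to $X'$ and is bounded above. Let $B_L=\{q_i>-L\text{ for all }i>a\}$. Apply Lemma \ref{Lem:DH} with $\fa'=\fa$, $S=1$ and $g=1_{B_L}\prod_i|h_i|^{-d_i}$. Since $\fa$ acts freely, $h$ is a submersion at $z_0$. So by \eqref{eq:unfold} the left side is at least $c_1L^b$ for large $L$, with $c_1>0$.

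In polar coordinates, the right side is a constant times
\[
\int_{B_L}\bigwedge_{i>a}(dq_i-d\varrho_i)\w\Psi,\qquad
\Psi=\epsilon\bigwedge_{i\le a}d\log h_i\w\bigwedge_{d_i=2}d\arg h_i\w dx\w\eta^{k-r}\w\Omega^t .
\]
Here $\epsilon$ is the product of the signs of the real $h_i$. The form $\Psi$ is closed and invariant on $\{\prod h_i\neq0\}$. The map $q=(q_i)_{i>a}$ from this subset of $X'$ to $\R^b$ is proper and not surjective. Hence $\Psi$ has integral zero on every regular fibre of $q$, and the term containing all the $dq_i$ vanishes.

Every other term is a bounded form times the differentials of the $\arg h_i$ and of at most $b-1$ of the $q_i$. Locally, the level sets of these functions form a bounded subanalytic family, so their volumes are uniformly bounded \cite{Har83}. By the coarea formula such a term is $O(L^{b-1})$. This is a contradiction, so $\fb=0$.

Now Lemma \ref{Lem:DH} with $g=1/\prod h_i$ shows that $\bigwedge_id\log h_i$ is not exact on $X'$. Since $d\log h_i$ represents $-\rho_i$, the $\rho_i$ are independent.
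\end{proof}

We use the basis $v_1,\dots,v_r$. The group $R$ acts on $\fa^*$ by positive diagonal matrices. The spectrum $\Sigma$ meets the open positive orthant, and by the independence of the $\rho_i$ its convex hull contains this orthant. Define
\[
y_i(z)=-\inf\{y^i:\textstyle\sum_j y^jv_j\in D_z\}\in(0,\infty].
\]
This function has weight $\rho_i$ under $R$, and $y_i(z\oplus y)=y_i(z)+y^i$.

\begin{lemma}\label{Lem:finite}
The function $-y_i$ is psh and not identically $-\infty$. Its pull-back to $\tX^\circ$ extends to a psh function on $\tX'$.
\end{lemma}
\begin{proof}
Let $e(z)$ be a holomorphic lift of $\jmath$ over a ball in $Z$. The psh function $\log|e^{iA(v)}e(z)|^2$ on $\{(z,v):\Im v\in D_z\}$ tends to $+\infty$ at boundary points over the ball, by Lemma \ref{Lem:flow} and Fatou's lemma. So this domain is pseudoconvex. By Kiselman's minimum principle \cite{Kis78}, the fibrewise infimum of the pluriharmonic function $\Im v^i$ is psh or identically $-\infty$. A negative psh function extends across an analytic set. It remains to prove finiteness, say for $i=1$.

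For a compact set $B$ in the open orthant with nonzero spectral projection, put $I_x(B)=-\log\mu_x(B)$ and $N(B)=\|I(B)\|_{L^1(\cK)}$. We have $I\ge0$ and $dd^cI\le\eta$. So the weak Harnack inequality gives
\[
N(B)\le C\big(1+\inf_\cK I(B)\big).
\]

Fix a large $\tau$. By \eqref{eq:onto}, for almost every $x\in\cK$ there is $y$ with $h(\Phi(x)\oplus y)=(\tau^{-1},1,\dots,1)$. On a subset of at least half the measure of $\cK$ we have $|y|+\Lambda_{\Phi(x)}(y)\le C_\tau$. Given $B$, choose $x$ in this subset with $I_x(B)\le CN(B)$. Write $\Phi(x)\oplus y=g\Phi(x')$ with $x'\in\cK$.

The diagonal entries of $g$ on $\fa^*$ are comparable to $\tau^{-1},1,\dots,1$, with constants independent of $\tau$. By Lemma \ref{Lem:flow},
\[
I_{x'}(g^{-1}B)\le I_x(B)+2C_\tau(1+|B|),\qquad |B|=\max_B|\xi| .
\]
Hence $N(g^{-1}B)\le C'N(B)+C'_\tau(1+|B|)$, where $C'$ does not depend on $\tau$.

Iterate this to get sets $B_j$. Let $\lambda_j$ be the total factor by which the first coordinate has been stretched. If $\tau$ is large enough, then $\lambda_{j+1}\ge2C'\lambda_j$, and $B_j/\lambda_j$ converges to a compact subset of the positive first axis. It follows that $N(B_j)=O(\lambda_j)$.

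By Fatou's lemma, $\liminf I_x(B_j)/\lambda_j<\infty$ for almost every $x$. For $y\in D_{\Phi(x)}$ we have
\[
\min_{\xi\in B_j}\big(-2\xi(y)\big)\le\Lambda_{\Phi(x)}(y)+I_x(B_j).
\]
Dividing by $\lambda_j$ bounds $-y^1$ from above, independently of $y$.
\end{proof}

\begin{lemma}\label{Lem:ph}
Each $y_i$ is pluriharmonic on $\tX'$.
\end{lemma}
\begin{proof}
Take $i=1$, and write $y=y_1$ and $T=\eta^{k-1}\w\Omega^t$. For $0<\vartheta<1$, the psh function $-y^\vartheta$ has zero Lelong numbers. So $S=-dd^c(y^\vartheta)$ has no mass on analytic sets. Also, $y$ is invariant under the complex flows of $v_2,\dots,v_r$. Lemma \ref{Lem:DH} with $\fa'=\fa_2\oplus\dots\oplus\fa_r$ gives
\[
\int\frac{h_1^{\vartheta-1}}{h_2\cdots h_r}\,S\w T
=c\int h_1^{\vartheta-1}S\w dx'\w\bigwedge_{j\ge2}d\log h_j\w\eta^{k-r}\w\Omega^t .
\]
Let $\vartheta\to1$. The right side tends to the integral of $-dd^cy$ against a smooth closed form, which is $0$. Hence $dd^cy\w T=0$ on $\tX'$.

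Since $T$ is strictly positive on $\tX^\circ$, the function $y$ is pluriharmonic there. Near the divisor it therefore equals $-\sum_j\nu_j\log|z_j|$ plus a pluriharmonic function, with $\nu_j\ge0$. If $\nu_j>0$, then $i\,dz_j\w d\bar z_j\w T$ vanishes on $\{z_j=0\}$. Being smooth and nonnegative, it is $O(|z_j|^2)$. By the Cauchy--Schwarz inequality, $d^cy\w T$ and $dy\w d^cy\w T$ are locally bounded.

For $q\ge2$ we may thus apply Stokes' theorem to $y^{q-1}h_1^q(h_1\cdots h_r)^{-1}d^cy\w T$. We have $|d\log h_j|_\eta\le C$, since $|dh_j|^2_\eta$ is a constant times the variance of $\xi_j$. Put $F=yh_1$ and $d\mathrm m=(h_1\cdots h_r)^{-1}\eta^k\w\Omega^t$. We obtain $(q-1)\int F^q|d\log y|^2_\eta\,d\mathrm m\le Cq\int F^q|d\log y|_\eta\,d\mathrm m$, and hence
\[
\int_{X^\circ}F^q\,|d\log y|_\eta^2\,d\mathrm m\le C'\int_{X^\circ}F^q\,d\mathrm m
\]
with $C'$ independent of $q$.

Suppose that some $\nu_j$ is positive. Then $F$ is unbounded. Since $\eta$ is bounded on $X'$, the local form of $y$ shows that $|d\log y|_\eta\to\infty$ as $F\to\infty$. But as $q\to\infty$ the measure $F^q\,d\mathrm m$ concentrates where $F$ is large. This contradicts the last inequality.
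\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:w}]
The $y_i$ descend to positive pluriharmonic functions on $\tX$. Write $y_i=\Im w_i$ with $w_i$ holomorphic. Then $w$ is equivariant for a real affine action as stated. It has generic rank $r$, because $y_i(z\oplus y)=y_i(z)+y^i$. So $w$ is a reduction with target $\Half^r$.

The character $\chi=-\frac1t\sum\rho_i$ is continuous on the group of this reduction. As the $\sigma_i$ are distinct, the identity component of the closure of $b(M)$ is a coordinate subspace $\R^I$. Lemma \ref{Lem:modular} gives $(n-r)\chi=-\sum_{i\in I}\rho_i$. Since $r\le k<n$ and the $\rho_i$ are independent, $I=\{1,\dots,r\}$ and $n-r=t$.
\end{proof}

\section{Construction of the OT manifold}\label{sec:OT}

Let $w$ be as in Theorem \ref{Thm:w}. From now on we put
\[
t=n-r,\qquad y=\Im w,\qquad\psi=-\frac1t\sum_i\log y_i,\qquad\eta=dd^c\psi,\qquad\omega=e^{-\psi}\Omega .
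\]

\subsection{The number field}
Let $x\colon\tX\to\C$ be smooth with $\gamma^*dx=\sigma(\gamma)dx$, where $\log|\sigma|=\sum_ic_i\rho_i$. Define its energy along the fibres of $w$ by
\[
\mathcal E(x)=\int_X\prod_iy_i^{-2c_i}\;i\partial\bar x\w\bpa x\w\omega^{t-1}\w\eta^r,\qquad E(x)=\inf_\varphi\mathcal E(x+\varphi),
\]
where $\varphi$ runs over the smooth functions with $\gamma^*\varphi=\sigma(\gamma)\varphi$.

\begin{lemma}\label{Lem:energy}
If $E(x)>0$, then $c_i\le-1/(2t)$ for all $i$.
\end{lemma}
\begin{proof}
Let $P=(\R_{>0}\ltimes\R)^r$, which acts simply transitively on $\Half^r$. The group $\Gamma$ maps to $P$, and $\chi$ and $\rho=\log|\sigma|$ extend to $P$. The function $z=g^{-1}w$ identifies $\Gamma\backslash(\tX\times P)$ with $X\times\Half^r$. This space is foliated by the images of the sets $\tX\times\{g\}$, and left Haar measure $dg$ is an invariant transverse measure. All forms below are forms along these leaves.

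The K\"ahler form $\hat\Omega=e^{-\chi(g)}\Omega$ descends to the quotient. The form $\hat v=e^{-\rho(g)}\bpa x$ descends with values in a flat unitary line bundle. Fix a ball $B\Subset\Half^r$, a nowhere zero holomorphic function $G$ near $\overline B$, and a constant K\"ahler form $\beta$ in the variable $z$. Put $\Omega_\lambda=\hat\Omega+\lambda\beta$. For a $(0,1)$-form $v$ put
\[
Q_\lambda(v)=\lambda^{-r}\int_{X\times B}i\bar v\w v\w\Omega_\lambda^{n-1}\,dg .
\]
As $\lambda\to\infty$, this decreases to its term $Q_\infty(v)$ containing $\beta^r\w\hat\Omega^{t-1}$.

Consider the forms $v=G\hat v+\bpa\varphi$, with $\varphi$ smooth on $X\times\overline B$. On each factor of $P$ write $g=(a,b)$. Then $a=y/\Im z$ and $dg=da\,db/a^2$. Changing variables from $g$ to $z$, we find that the density of $Q_\infty(v)$ on $B$ is a constant times $|G|^2\prod(\Im z_i)^{2c_i+1/t}\,\mathcal E(x+\varphi_z)$. Here $\varphi_z$ is an arbitrary smooth family of functions with automorphy $\sigma$. So this density is at least
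\[
H(z)=C\,E(x)\,|G(z)|^2\prod_i(\Im z_i)^{2c_i+1/t},
\]
and $\inf Q_\infty=\int_BH$.

Let $v_\lambda$ minimize $Q_\lambda$ in the $L^2$ closure of this affine space. Since $\inf Q_\lambda\to\inf Q_\infty$, we have $Q_\lambda(v_\lambda)-Q_\infty(v_\lambda)\to0$. For the same reason, the density of $Q_\infty(v_\lambda)$ tends to $H$ in $L^1(B)$.

On almost every leaf, $v_\lambda$ is $\bpa$-closed and coclosed for $\Omega_\lambda$. So it is smooth there, with interior estimates, and $\partial v_\lambda$ is primitive. By the Hodge--Riemann relations,
\[
dd^c(i\bar v_\lambda\w v_\lambda)\w\Omega_\lambda^{n-2}=-\overline{\partial v_\lambda}\w\partial v_\lambda\w\Omega_\lambda^{n-2}\ge0 .
\]
For $0\le\kappa\in C_c^\infty(B)$, integration by parts gives
\[
\lambda^{1-r}\int dd^c\kappa\w i\bar v_\lambda\w v_\lambda\w\Omega_\lambda^{n-2}\,dg\ge0 .
\]
Expand in powers of $\beta$. The terms containing $\beta^r$ vanish. Since $\pm dd^c\kappa\le C\beta$, the terms containing $\beta^j$ with $j<r-1$ are $O(Q_\lambda(v_\lambda)-Q_\infty(v_\lambda))$. In the limit we get $\int_BH\,dd^c\kappa\w\beta^{r-1}\ge0$.

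This holds for all $\beta$, so $H$ is psh. It holds for all $G$, so $\sum_i(2c_i+1/t)\log\Im z_i$ is psh. Hence $2c_i+1/t\le0$ for all $i$.
\end{proof}

\begin{proposition}\label{Prop:field}
We have $m=r$ and $t=1$. The module $M\otimes\Q$ is a number field $K$ with $r$ real places $\sigma_1,\dots,\sigma_r$ and one complex place, and $U$ is a group of totally positive units of $K$.
\end{proposition}
\begin{proof}
Complete $(\log y,\Re w)$ to an equivariant map $\tX\to\R^m\times\R^d$. This requires $m-r$ real functions with periods. It also requires $d-r$ complex coordinate functions whose differentials have automorphy $\sigma_{r+1},\dots,\sigma_d$. Call all these functions $x_1,\dots,x_{2t}$. The map has degree $\pm1$, so
\begin{equation}\label{eq:top}
\int_X\bigwedge_{i\le r}(d\Re w_i\w d\log y_i)\w dx_1\w\dots\w dx_{2t}\neq0 .
\end{equation}

Let $x$ be one of the $x_j$, and suppose that $\log|\sigma|$ is in the span of $\rho_1,\dots,\rho_r$. We claim that $E(x)>0$ or $E(\bar x)>0$. By Stokes' theorem, $\mathcal E(x+\varphi)-\mathcal E(\bar x+\bar\varphi)$ does not depend on $\varphi$. If both infima were zero, this constant would be zero, and a single sequence $\varphi_\nu$ would make both energies tend to $0$. The integral \eqref{eq:top} is unchanged when $x$ is replaced by $x+\varphi_\nu$, and it involves only the derivatives of $x$ along the fibres of $w$. By the Cauchy--Schwarz inequality it would vanish. This proves the claim.

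So Lemma \ref{Lem:energy} gives $c_i\le-1/(2t)$ for such an $x$. This fails for a function with periods, where $c=0$. Hence $m=r$, and the $\rho_i$ span $\mathrm{Hom}(U,\R)$. We may then write $\log|\sigma_j|=\sum_ic_{ji}\rho_i$ for each of the $2t$ indices $j>r$. We have $c_{ji}\le-1/(2t)$, and $\sum_jc_{ji}=-1$ because $\det u=1$. Therefore
\[
\log|\sigma_j|=-\frac1{2t}(\rho_1+\dots+\rho_r)\qquad(j>r).
\]

We now argue as in \cite[Section 4]{Kan25}. Choose $u\in U$ with $\rho_1(u)>0$, $\rho_i(u)<0$ for $1<i\le r$, and $\sum_i\rho_i(u)>0$. One eigenvalue of $u$ lies outside the unit circle and all others lie inside. So its characteristic polynomial is irreducible. Hence $M\otimes\Q$ is one-dimensional over the field $K=\Q[U]=\Q[u]$, and the $\sigma_j$ are the distinct embeddings of $K$.

An even number of the $\sigma_j$ with $j>r$ are real. Two real ones would be positive with the same modulus on $U$, hence equal. So none is real, and $K$ has signature $(r,t)$.

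Finally, if a field has $r\ge1$ real and $t\ge2$ complex places, a group of units having the same modulus at all complex places has rank at most $r-1$ (\cite{DV23}, \cite[Theorem A.1]{Kan25}). Since $U$ has rank $r$, we get $t=1$.
\end{proof}

\subsection{The complex structure}
Write $s=r=n-1$. We may multiply $M\subset K$ by an element with prescribed signs, rescale the $w_i$, and translate them using \eqref{eq:van}. So we may assume that $w$ is equivariant for the standard action of $U\ltimes M$ on $\Half^s$. Let $\zeta\colon\tX\to\C$ be smooth and equivariant for the action through $\sigma_{s+1}$. Then $(w,\zeta)$ is proper.

By the Hochschild--Serre spectral sequence and the independence of the $\rho_i$, we have $H^2(X,\R)=\Lambda^2H^1(X,\R)$. For the same reason, the cohomology of $2$-forms of weight $\chi$ is spanned by $i\,d\zeta\w d\bar\zeta$. In particular $[\Omega]^2=0$.

\begin{lemma}\label{Lem:sub}
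$X$ has no proper subvariety of positive dimension. The map $w$ is a smooth fibre bundle with contractible fibres.
\end{lemma}
\begin{proof}
Let $W\subset X$ be irreducible of dimension $e\ge1$, and let $l$ be the generic rank of $w$ on $\widetilde W$. We integrate on a resolution of $W$. As $\eta$ is exact, $l<e$. The form $e^{-(e-l)\psi}\eta^l$ is closed on $\widetilde W$ and pairs positively with $\Omega^{e-l}$. Since $[\Omega]^2=0$, we get $e=l+1$ and
\[
\int_We^{-\psi}\eta^l\w i\,d\zeta\w d\bar\zeta\neq0 .
\]
Unfold this integral with a partition of unity pulled back by $(w,\zeta)$, and apply Fubini's theorem. We find a curve $\widetilde W\cap w^{-1}(w^0)$ on which the proper map $\zeta$ has nonzero degree.

So the closed $M$-invariant set $(w,\zeta)(\widetilde W)$ contains $\{w^0\}\times\C$. As $M$ is dense in $\R^s$, the set $w(\widetilde W)$ contains $w^0+\R^s$. A countable union of complex submanifolds of dimension less than $s$ cannot contain this set. Thus $l=s$ and $W=X$.

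The critical set of $w$ therefore has finite image in $X$. It is determinantal, so it is empty or of codimension at most $2$. Hence it is empty if $n\ge3$. If $n=2$, the number of zeros of $dw$ is the Euler number of $X$, which is $0$.

So $w$ is a submersion. Horizontal lifts of paths for an invariant metric have bounded speed, by compactness of $X$. Thus $w$ is a fibre bundle. Its fibres are contractible because $\tX$ and $\Half^s$ are.
\end{proof}

\begin{lemma}\label{Lem:flat}
There is a nowhere zero holomorphic $n$-form $\tau$ on $\tX$ which $\Gamma$ multiplies by constants.
\end{lemma}
\begin{proof}
By Lemma \ref{Lem:sub}, $TX$ is an extension of a flat bundle by a line bundle. So the Todd genus is a multiple of $c_1^n$, which vanishes because $c_1\in\Lambda^2H^1$ and $\dim H^1=s<2n$. By Proposition \ref{Prop:index}(ii), $K_X$ has a unitary section $\alpha$.

The closed positive current $dd^c\log|\alpha|^2$ on $X$ has zero product with the exact form $\eta^{n-1}$. So on almost every fibre of $w$, the section $\alpha$ has no zeros and has constant direction in $\cH$. The divisor of a nonzero coefficient of $\alpha$ is then pulled back from $\Half^s$. Dividing by its equation, we get $\alpha=F(w)\tau$, with $\tau$ nowhere zero and $F\colon\Half^s\to\cH$ holomorphic. By Lemma \ref{Lem:sub}, $F$ has no zeros.

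The form $dd^c\log|F|^2$ is $\Gamma$-invariant, so its coefficient matrix depends only on $y$. Since the form is closed, the antisymmetric part of this matrix is constant, and it vanishes by $U$-invariance. The symmetric part is the Hessian of a function of $y$.

After multiplying $\tau$ by a nowhere zero function of $w$, we may thus assume that $|F|$ depends only on $y$. Then $\log|\gamma^*\tau/\tau|$ is a pluriharmonic function of $y$, hence affine. Its linear part is a cocycle vanishing on $M$. By \eqref{eq:van}, we remove it by multiplying $\tau$ by $e^{i\xi\cdot w}$ for a suitable $\xi\in\R^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
By Proposition \ref{Prop:field}, $d=m+2$. Define a holomorphic vector field $v$ by $\iota_v\tau=dw_1\w\dots\w dw_s$. It has no zeros, it is tangent to the fibres of $w$, and $\Gamma$ multiplies it by a character $\lambda$. The length of $v$ is comparable to a monomial in $y$, so $v$ is complete.

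Hence $w$ is a principal $\C$-bundle, and it is trivial because $\Half^s$ is Stein. Thus $\tX=\Half^s\times\C$, with
\[
\gamma(w,z)=\big(\gamma w,\ \lambda(\gamma)z+b_\gamma(w)\big).
\]
After shrinking $M$ we may assume that $\lambda|_M=1$. For $a\in M$ write $a'=(\sigma_i(a))_{i\le s}$ and $a''=\sigma_{s+1}(a)$.

The group $M$ acts properly on $\Half^s\times\C$ by the translations $(a',a'')$. So there is a smooth function $F$ with $F(w+a',\zeta+a'')-F(w,\zeta)=b_a(w)$. The partial differential $d_\zeta F$ is $M$-periodic. For each $y$, expand it in a Fourier series on the torus $(\R^s\times\C)/M$.

The frequencies $\xi$ lie in a fractional ideal of $K$. Their norms are therefore bounded below, and $|\sigma_{s+1}(\xi)|\ge c|\xi|^{-s/2}$ for $\xi\neq0$. So we can integrate all nonconstant terms smoothly. This gives
\[
F=F_1+\ell_y(\zeta)+F_2(w),
\]
with $F_1$ smooth and periodic, and $\ell_y$ real linear.

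Since $\bpa_w(F-F_1)$ is periodic, $\ell_y=\ell$ does not depend on $y$. Moreover, the coefficients of $\bpa F_2$ depend only on $y$, so $\bpa F_2=\bpa F_3$ for a function $F_3(y)$. Replace $z$ by the holomorphic coordinate $z-F_2+F_3$. Then $b_a=\ell(a'')$ for all $a\in M$. The map $\ell$ is invertible, because $M$ acts properly on $\tX$.

For $\gamma\in\Gamma$, the relation $\gamma a\gamma^{-1}=ua$ gives
\[
b_\gamma(w+a')-b_\gamma(w)=\ell(\sigma_{s+1}(u)a'')-\lambda(\gamma)\ell(a'') .
\]
By density of the $a'$, the function $b_\gamma$ is affine. The left side is then linear in $a'$ and the right side is linear in $a''$. Since $M$ spans $\R^s\times\C$, both vanish.

So $b_\gamma$ is constant, $\lambda$ is $\sigma_{s+1}$ or its conjugate, and $\ell$ is accordingly complex linear or antilinear. After a rescaling of $z$ and a translation given by \eqref{eq:van}, $U\ltimes M$ acts on $\Half^s\times\C$ through the embeddings of $K$. For some integer $N\ge1$ it contains $U\ltimes N\mathcal O_K$ with finite index. The corresponding covering of $X$ is $X(K,U)$.
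\end{proof}

\appendix
\section{Proof of Proposition \ref{Prop:psh}}

Let $\mathcal S$ be the set of locally bounded quasi-psh functions $\psi$ of period $\chi$ satisfying
\begin{equation}\label{eq:S}
dd^c\psi+e^{-\psi}\Omega\ge0 .
\end{equation}
It contains $f-C$ for large $C$. It is stable under maxima, by Kato's inequality.

Suppose that there are $\psi_\nu\in\mathcal S$ with $C_\nu=\sup(\psi_\nu-f)\to\infty$. We may assume $\psi_\nu\ge f-C$. Then the functions $\psi_\nu-C_\nu$ are uniformly quasi-psh, and a subsequence converges in $L^1_{\rm loc}$ and almost everywhere. Since $e^{f-\psi_\nu}\to0$ boundedly almost everywhere, the limit is psh, as required.

Otherwise $\mathcal S$ has a largest element $\psi$, by Choquet's lemma. We show that this is impossible. Maximality is used as follows: a solution of \eqref{eq:S} on a small ball which is at most $\psi$ near the boundary is at most $\psi$ inside.

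\emph{Step 1: $\psi$ is continuous.}
This is Walsh's translation argument. Let $\mu$ be the upper limit of $\psi(x)-\psi(x')$ as the invariant distance from $x$ to $x'$ tends to $0$. Suppose $\mu>0$. On a coordinate ball $|z|\le1$ consider
\[
\psi(z+h)-\mu+\varepsilon\big(\tfrac12-|z|^2\big).
\]
For $\varepsilon$ small and then $|h|$ small, this function satisfies \eqref{eq:S} and is at most $\psi$ near the boundary. Hence $\psi(z+h)-\psi(z)\le\mu-\varepsilon/4$ for $|z|\le1/2$. Covering $X$ by finitely many such balls contradicts the definition of $\mu$.

\emph{Step 2: $A=dd^c\psi+e^{-\psi}\Omega$ satisfies $A^n=0$.}
Products are taken in the sense of Bedford and Taylor \cite{BT76}. Fix $\varepsilon>0$. Cover a fundamental domain by small strictly pseudoconvex sets $B=\{\varrho<0\}$, close to round balls, with $dd^c\varrho=\Omega$. We can arrange that their overlap is bounded independently of $\varepsilon$, and that $|e^{-\psi}-\kappa|\le\varepsilon/2$ on each $B$ for a constant $\kappa$.

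The function $v=\psi+(\kappa+\varepsilon)\varrho$ is psh on $B$. Let $\hat v\ge v$ be the continuous psh function with the same boundary values and $(dd^c\hat v)^n=0$. If $B$ is small enough, $\hat v-(\kappa-\varepsilon)\varrho$ satisfies \eqref{eq:S}, so it is at most $\psi$. Thus
\[
\hat v+2\varepsilon\varrho\le v\le\hat v,
\]
with equality on $\partial B$. The comparison principle, applied to both inequalities, gives
\[
\int_B(dd^cv)^n\le\int_B(dd^c\hat v+2\varepsilon\Omega)^n\le C\varepsilon\sum_{j<n}\int_B(dd^cv)^j\w\Omega^{n-j}.
\]
The difference $dd^cv-A$ is $\Omega$ times a function of size $O(\varepsilon)$. Summing over the cover and letting $\varepsilon\to0$, we get $A^n=0$. The same local approximation shows that $d\psi\w d^c\psi\w A^j\w\Omega^{n-1-j}\ge0$.

\emph{Step 3: $A^n$ has positive mass.}
Put $a=dd^c\psi$, $\omega=e^{-\psi}\Omega$ and $\vartheta=d\psi\w d^c\psi$. For $1\le j\le n$, Stokes' theorem for $d^c\psi\w a^{j-1}\w\omega^{n-j}$ gives
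\[
\int_Xa^j\w\omega^{n-j}=(n-j)\int_X\vartheta\w a^{j-1}\w\omega^{n-j}.
\]
We have $\binom nj(n-j)=n\binom{n-1}j$ and
\[
\sum_{j=1}^{n-1}\binom{n-1}ja^{j-1}\w\omega^{n-1-j}=\sum_{j=0}^{n-2}A^j\w\omega^{n-2-j}.
\]
Expanding $A^n=(a+\omega)^n$, we therefore obtain
\[
\int_XA^n=\int_X\omega^n+n\sum_{j=0}^{n-2}\int_X\vartheta\w A^j\w\omega^{n-1-j}>0 .
\]
This contradicts Step 2. \qed

\begin{thebibliography}{DPS01}
\bibitem[AO18]{AO18} A. Andrada and M. Origlia, \emph{Lattices in almost abelian Lie groups with locally conformal K\"ahler or symplectic structures}, Manuscripta Math. \textbf{155} (2018).
\bibitem[Baz17]{Baz17} G. Bazzoni, \emph{Vaisman nilmanifolds}, Bull. Lond. Math. Soc. \textbf{49} (2017).
\bibitem[BC06]{BC06} O. Baues and V. Cort\'es, \emph{Aspherical K\"ahler manifolds with solvable fundamental group}, Geom. Dedicata \textbf{122} (2006).
\bibitem[Bru13]{Bru13} M. Brunella, \emph{A characterization of Inoue surfaces}, Comment. Math. Helv. \textbf{88} (2013).
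\bibitem[BT76]{BT76} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. \textbf{37} (1976).
\bibitem[Dem85]{Dem85} J.-P. Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier \textbf{35} (1985).
\bibitem[Dem94]{Dem94} J.-P. Demailly, \emph{Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection}, in: Contributions to complex analysis and analytic geometry, Vieweg, 1994.
\bibitem[DPS01]{DPS01} J.-P. Demailly, T. Peternell and M. Schneider, \emph{Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J. Math. \textbf{12} (2001).
\bibitem[Dub14]{Dub14} A. Dubickas, \emph{Nonreciprocal units in a number field with an application to Oeljeklaus--Toma manifolds}, New York J. Math. \textbf{20} (2014).
\bibitem[DV23]{DV23} \c S. Deaconu and V. Vuletescu, \emph{On locally conformally K\"ahler metrics on Oeljeklaus--Toma manifolds}, Manuscripta Math. \textbf{171} (2023).
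\bibitem[FF79]{FF79} G. Fischer and O. Forster, \emph{Ein Endlichkeitssatz f\"ur Hyperfl\"achen auf kompakten komplexen R\"aumen}, J. Reine Angew. Math. \textbf{306} (1979).
\bibitem[GL80]{GL80} M. Gromov and H. B. Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group I}, Ann. of Math. \textbf{111} (1980).
\bibitem[Gom25]{Gom25} L. H. S. Gomes, \emph{Vaisman solvmanifolds as finite quotients of Kodaira-Thurston nilmanifolds}, arXiv:2504.03557.
\bibitem[Har83]{Har83} R. Hardt, \emph{Some analytic bounds for subanalytic sets}, in: Differential geometric control theory, Progr. Math. \textbf{27}, Birkh\"auser, 1983.
\bibitem[Has05]{Has05} K. Hasegawa, \emph{Complex and K\"ahler structures on compact solvmanifolds}, J. Symplectic Geom. \textbf{3} (2005).
\bibitem[HS06]{HS06} B. Hanke and T. Schick, \emph{Enlargeability and index theory}, J. Differential Geom. \textbf{74} (2006).
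\bibitem[Kan25]{Kan25} S. Kanda, \emph{A characterization of Oeljeklaus-Toma manifolds in locally conformally K\"ahler geometry}, arXiv:2502.12500.
\bibitem[Kas13]{Kas13} H. Kasuya, \emph{Vaisman metrics on solvmanifolds and Oeljeklaus-Toma manifolds}, Bull. Lond. Math. Soc. \textbf{45} (2013).
\bibitem[Kis78]{Kis78} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. \textbf{49} (1978).
\bibitem[OT05]{OT05} K. Oeljeklaus and M. Toma, \emph{Non-K\"ahler compact complex manifolds associated to number fields}, Ann. Inst. Fourier \textbf{55} (2005).
\bibitem[Vul14]{Vul14} V. Vuletescu, \emph{LCK metrics on Oeljeklaus-Toma manifolds versus Kronecker's theorem}, Bull. Math. Soc. Sci. Math. Roumanie \textbf{57} (2014).
\end{thebibliography}
\end{document}
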